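# A short proof of Nagel's conjecture for k ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Wu proved that, for $k\ge2$, the $k$th most frequent element of a union-closed family lies in at least a $1/(2^{k-1}+1)$ fraction of its members, and they determined the extremal families. We give a short, self-contained proof that treats all $k\ge 2$, all family sizes and the case of equality at once. It includes a short convexity proof of the one entropy inequality it needs.

## 1. Introduction

All families are families of subsets of $[n]=\{1,\dots,n\}$. A family is *union-closed* if it contains the union of any two of its members. A *near-$k$-cube* is a family $2^T\cup\{S\}$ with $|T|=k-1$ and $T\subsetneq S$. It has $2^{k-1}+1$ members, and its $k$th most frequent element lies in exactly one of them.

**Theorem (Das and Wu [4, Theorem 1.4]).** *Let $k\ge2$, and let $\mathcal F$ be a union-closed family with $|\bigcup_{F\in\mathcal F}F|\ge k$. Then the $k$th most frequent element lies in at least $|\mathcal F|/(2^{k-1}+1)$ members of $\mathcal F$, with equality if and only if $\mathcal F$ is a near-$k$-cube.*

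### Previous work

Nagel [9] conjectured this bound for all $k\ge1$. The case $k=1$ is Frankl's union-closed sets conjecture, which is open. For that case, Gilmer [5] used entropy to obtain the first constant lower bound. His constant was raised to $(3-\sqrt5)/2$ in [1, 3, 10, 11], and then slightly further. See Jiang [8] for the history and a computer-assisted bound of $0.38288$.

The only earlier proof of the Theorem that I know is that of Das and Wu. It divides families into three ranges of size.

- For large families it quotes Sawin's sharp entropy inequality [11], whose proof solves an optimisation problem over probability measures. The resulting size bound is evaluated numerically, separately for $k=2$, $k=3$, $k=4$ and $k\ge5$.
- For medium families it adapts a covering argument of Knill, with a separate estimate for $k=5$.
- For small families it argues directly.

### What is new

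The statement is due to Das and Wu, and the method is still Gilmer's. The proof is simplified in two ways.

1. **There are no cases.** Like Das and Wu, we delete the $k-1$ most frequent elements. We then *cap the multiplicity of each resulting set at 2*. This removes $k$ from the problem, and one entropy estimate shows that at most two distinct sets remain. The bound and the extremal families follow immediately. The size ranges, Knill's argument and the separate values of $k$ all disappear.

2. **Sawin's inequality is not needed.** A weaker bound, due to Chase and Lovett [3], suffices, and we prove it in full. Its analytic core is Boppana's inequality $h(z^2)\ge\varphi z h(z)$, in the notation below. Earlier proofs of that inequality include a computer calculation [1], a count of zeros through the third derivative [2], and an analysis of critical points [6]. Here it follows because the difference of the two sides, divided by $z^2(1-z)$, is convex and has a double zero.

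The capping step is related to a lemma of Hu, Shi and Zhou [7], which says that restoring one deleted element costs at most a factor 2 in the odds of any other element. They used it to derive Nagel's conjecture from Frankl's, and to obtain the unconditional constant $0.236$ for $k=2$.

### Notation

Logarithms are natural, $H$ is Shannon entropy, $\varphi=(1+\sqrt5)/2$, and
$$h(x)=-x\ln x-(1-x)\ln(1-x),\qquad h(0)=h(1)=0.$$
We assume only three textbook facts about entropy: the chain rule, that conditioning on more information cannot increase entropy, and that a variable with at most $N$ values has entropy at most $\ln N$.

## 2. The entropy inequality

Both statements in this section appear in [3]. The proof of Lemma 1 is the new part, though the expansion (1) also appears in [8]. The proof of Lemma 2 is the standard one from [3, 5].

**Lemma 1.** *For all $x,y\in[0,1]$,*
$$h(xy)\ge\frac{\varphi}{2}\bigl(xh(y)+yh(x)\bigr).$$

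*Proof.* By continuity we may assume $0<x,y<1$. Put $L(x)=-\frac{\ln(1-x)}{x}=\sum_{j\ge0}\frac{x^j}{j+1}$ and
$$g(x)=\frac{h(x)}x=-\ln x+(1-x)L(x)=1-\ln x-\sum_{j\ge1}\frac{x^j}{j(j+1)}.\tag{1}$$
We must show that $g(xy)\ge\frac\varphi2(g(x)+g(y))$. Let $z=\sqrt{xy}$. Since $x^j+y^j\ge2z^j$, (1) gives $g(x)+g(y)\le2g(z)$. So it suffices to show that
$$D(z)=\frac{g(z^2)-\varphi g(z)}{1-z}$$
is nonnegative on $(0,1)$.

*$D$ is convex.* By (1) and the identity $-\ln z=(1-z)L(1-z)$,
$$D(z)=(2-\varphi)L(1-z)+\Bigl[(1+z)L(z^2)-\varphi L(z)\Bigr].$$
The coefficient of $z^j$ in the square bracket is $\frac1{\lfloor j/2\rfloor+1}-\frac\varphi{j+1}$. This is positive for $j\ge3$, because then $\frac{j+1}{\lfloor j/2\rfloor+1}\ge\frac53>\varphi$. The series for $L$ also gives $L''\ge\frac23$ on $(0,1)$. Hence
$$D''(z)\ge\frac23(2-\varphi)+2\Bigl(\frac12-\frac\varphi3\Bigr)=\frac{7-4\varphi}3>0.$$

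*$D$ has a double zero at $r=1/\varphi$.* We have $r^2=1-r$ and $g'(x)=\ln(1-x)/x^2$. So at $z=r$ the numerator of $D$ and its derivative are
$$\frac{h(r^2)-h(r)}{r^2}=0\qquad\text{and}\qquad\frac{2\ln(1-r^2)-\ln(1-r)}{r^3}=\frac{2\ln r-\ln r^2}{r^3}=0.$$

A convex function lies above its tangent lines, so $D\ge0$. ∎

**Lemma 2.** *Let $A,B$ be independent, identically distributed random subsets of $[n]$, with $\mathbb P(i\in A)\le\alpha$ for every $i$. Then $H(A\cup B)\ge\varphi(1-\alpha)H(A)$.*

*Proof.* Let $C=A\cup B$. Write $A_i$ for the indicator of $i\in A$ and $A_{<i}=(A_1,\dots,A_{i-1})$, and likewise for $B$ and $C$. Fix $i$. The random variables $X=\mathbb P(A_i=0\mid A_{<i})$ and $Y=\mathbb P(B_i=0\mid B_{<i})$ are independent and identically distributed, with $\mathbb EX\ge1-\alpha$ and $\mathbb Eh(X)=H(A_i\mid A_{<i})$. Since $(A_{<i},B_{<i})$ determines $C_{<i}$, Lemma 1 gives
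$$H(C_i\mid C_{<i})\ge H(C_i\mid A_{<i},B_{<i})=\mathbb Eh(XY)\ge\varphi\,\mathbb EX\;\mathbb Eh(X)\ge\varphi(1-\alpha)H(A_i\mid A_{<i}).$$
Sum over $i$ and apply the chain rule. ∎

## 3. Proof of the Theorem

The computation of $H(A)$ in the next lemma corresponds to the case $k=2$ of the one in [4, Theorem 2.6]. Capping will make this case sufficient for every $k$.

**Lemma 3.** *Give each member of a nonempty union-closed family $\mathcal G$ weight 1 or 2. Suppose that, for every element, the members containing it carry at most a third of the total weight. Then $|\mathcal G|\le2$.*

*Proof.* Let $N=|\mathcal G|$, let $M$ be the total weight, and put $\rho=N/M\le1$. Choose $A,B\in\mathcal G$ independently, with probabilities proportional to the weights. As $A\cup B\in\mathcal G$, Lemma 2 gives
$$\ln N\ge H(A\cup B)\ge\tfrac23\varphi\,H(A)\ge\tfrac{15}{14}H(A).$$
Exactly $M-N$ members have weight 2, so $H(A)=\ln M-(1-\rho)\ln4$. Using $\ln 4<\frac75$, we obtain
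$$\frac{\ln N}{15}\le\ln N-H(A)\le\ln\rho+\frac75(1-\rho)\le\frac25-\ln\frac75<\frac1{15}.$$
The third inequality holds because the concave function $\ln\rho+\frac75(1-\rho)$ is largest at $\rho=\frac57$. The last holds because $(7/5)^3=2.744>e$. Thus $N<e$, and so $N\le2$. ∎

*Proof of the Theorem.* Put $q=2^{k-1}\ge2$, and let $T$ consist of the $k-1$ most frequent elements, with ties broken arbitrarily. Suppose that every element outside $T$ lies in at most $|\mathcal F|/(q+1)$ members. It suffices to show that $\mathcal F$ is a near-$k$-cube, since near-$k$-cubes give equality.

The family $\mathcal G=\{F\setminus T:F\in\mathcal F\}$ is union-closed. For $G\in\mathcal G$, let $m(G)$ be the number of $F\in\mathcal F$ with $F\setminus T=G$, so that $1\le m(G)\le q$. Our assumption says that
$$q\sum_{G\ni i}m(G)\le\sum_{G\not\ni i}m(G)\qquad\text{for every }i\notin T.\tag{2}$$
Give $G$ the weight $w(G)=\min\{m(G),2\}$. Then $w(G)\le m(G)\le\frac q2w(G)$, so (2) implies
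$$2\sum_{G\ni i}w(G)\le\sum_{G\not\ni i}w(G)\qquad\text{for every }i\notin T.$$
Elements of $T$ lie in no member of $\mathcal G$. Hence Lemma 3 applies, and $|\mathcal G|\le2$.

Since $|\bigcup_{F\in\mathcal F}F|\ge k$, some $Q\in\mathcal G$ contains an element $i$. By (2), some $P\in\mathcal G$ does not contain $i$. So $\mathcal G=\{P,Q\}$, and (2) reads $q\,m(Q)\le m(P)$. This forces $m(Q)=1$ and $m(P)=q$.

Thus $|\mathcal F|=q+1$, and by assumption each element outside $T$ lies in at most one member of $\mathcal F$. As $m(P)\ge2$, it follows that $P=\varnothing$. Therefore $\mathcal F=2^T\cup\{S\}$, where $S$ is the only member containing $i$. Finally, $S\cup T$ is a member containing $i$, so it equals $S$. Hence $T\subsetneq S$, and $\mathcal F$ is a near-$k$-cube. ∎

## 4. Remarks

**The role of Section 2.** Let $\mathcal F$ be a union-closed family with a nonempty member, and let $a$ be a new element. Applying the case $k=2$ to $\mathcal F\cup\{F\cup\{a\}:F\in\mathcal F\}$ shows that some element lies in at least a third of the members of $\mathcal F$. So every proof of the Theorem must also prove Gilmer's theorem with constant $1/3$. Section 2 is what we would need for that result alone, and Section 3 is the whole additional cost.

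**Large families.** Das and Wu also prove the following [4, Theorem 1.5]. For $0\le\alpha<(3-\sqrt5)/2$ there is a constant $c_\alpha$ such that, for $k\ge2$, every union-closed family with $|\mathcal F|\ge2^{c_\alpha(k-1)}$ has $k$ elements that each lie in at least $\alpha|\mathcal F|$ members. Their argument works with Lemma 2 in place of Sawin's inequality, at the price of a larger $c_\alpha$.

Indeed, put $\lambda=\varphi(1-\alpha)>1$. Suppose that the set $T$ of elements lying in at least $\alpha|\mathcal F|$ members has size at most $k-1$. Delete $T$ from two independent uniformly random members of $\mathcal F$ to obtain $A$ and $B$. Each value of $A$ has probability at most $2^{k-1}/|\mathcal F|$, so
$$\ln|\mathcal F|\ge H(A\cup B)\ge\lambda H(A)\ge\lambda\bigl(\ln|\mathcal F|-(k-1)\ln2\bigr).$$
Thus $\log_2|\mathcal F|\le\frac\lambda{\lambda-1}(k-1)$, and any $c_\alpha>\frac\lambda{\lambda-1}$ works.
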